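\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cald}{\mathcal D}

\title{Partial smoothing of delay transition semigroups\\ by a piecewise linear shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transition semigroup of a stochastic delay equation fails to be strong Feller before the delay has elapsed. Masiero and Tessitore proved that it nevertheless regularizes bounded functions of a suitable weighted average of the trajectory. We give a short proof of their theorem, based on shifting the solution by one explicit piecewise linear path. The same shift handles square integrable and c\`adl\`ag initial data, both non-degeneracy assumptions, and nonlinear drifts. We also discuss the application to semilinear Kolmogorov equations.
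\end{abstract}

\section{Introduction}

The subject of this paper is the smoothing effect of the noise in the delay equation in $\R^n$
\begin{equation}\label{eq}
\left\{\begin{array}{l}
dy(t)=a_0y(t)\,dt+\displaystyle\int_{[-d,0]}a_1(d\theta)\,y(t+\theta)\,dt+\sigma\,dW_t,\qquad t\in[0,T],\\[2mm]
y(0)=x_0,\qquad y(\theta)=x_1(\theta),\quad\theta\in[-d,0).
\end{array}\right.
\end{equation}
Here $a_0$ and $\sigma$ are $n\times n$ matrices, $a_1$ is a finite matrix valued measure, and $W$ is a standard Wiener process in $\R^n$. The state at time $t$ is the pair
\[
y[t]:=\big(y(t),\,y(t+\cdot)|_{[-d,0)}\big).
\]
It lives in $H=\R^n\oplus L^2([-d,0),\R^n)$ or in the space $\cald$, with the supremum norm, of pairs whose second component is c\`adl\`ag with a finite left limit at $0$. The Ornstein--Uhlenbeck transition semigroup is $R_t[\phi](x)=\E\,\phi(y^x[t])$, where $y^x$ is the solution starting from $x=(x_0,x_1)$.

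For $t<d$ the state still contains a piece of $x_1$, and $R_t$ cannot regularize all bounded functions. Masiero and Tessitore \cite{MT} considered the special functions
\begin{equation}\label{special}
\phi=\bar\phi\circ P,\qquad Px=\alpha_0x_0+\int_{[-d,0)}\mu(d\theta)\,x_1(\theta),
\end{equation}
with $\bar\phi:\R^n\to\R$ bounded and Borel. Here $\alpha_0$ is an $n\times n$ matrix and $\mu$ is a finite matrix valued measure; in $H$ one requires $\mu(d\theta)=f(\theta)\,d\theta$ with $f\in L^2$. Their main theorem, \cite[Theorem 2.2]{MT}, says that $R_t[\phi]$ is differentiable on $H$ and that
\[
|\nabla R_t[\phi](x)h|\le C\,t^{-1/2}\,\|\phi\|_\infty|h|
\]
if $\sigma$ and $\alpha_0$ are invertible. It also covers a case with $\alpha_0=0$, where the rate is $t^{-3/2}$. (This rate is printed as $t^{-1}$ in the statements of \cite{MT}. The proofs there give $t^{-3/2}$, and Remark \ref{sharp} shows that $t^{-1}$ is false.) The theorem is extended to $\cald$ in \cite[Proposition 2.6]{MT} and to nonlinear drifts in \cite[Theorems 3.3 and 3.5]{MT}. We prove all four statements with one construction.

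The proof in \cite{MT} expands the fundamental solution of \eqref{eq} for small times, separately in $H$ and in $\cald$, in order to bound from below the covariance of $Py^x[t]$. For a nonlinear drift it then needs two changes of measure, a linearized equation, a minimum energy control and an approximation of $\bar\phi$ by smooth functions. Projected covariances are also the basis of the partial smoothing results of Gozzi and Masiero \cite{GM} and of the recent ones of Bolli and de Feo \cite{BdF}.

We use neither the fundamental solution nor the covariance. We prolong the increment $h$ by a constant and subtract a ramp, so as to obtain a path $k$ with $k[0]=h$ and $Pk[t]=0$. The slope of the ramp solves an explicit $n\times n$ linear system which does not involve the equation at all. Adding $k$ to the solution moves the initial state to $x+h$ and leaves the argument of $\bar\phi$ unchanged, so only an exponential density has to be differentiated. Since $k$ does not depend on the drift, the nonlinear case needs no further construction.

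The device of absorbing a shift in a density is not ours. It is the coupling by change of measure of Arnaudon, Thalmaier and Wang \cite{ATW}, used for delay equations in \cite{ERS}. The closest argument is that of Bao, Wang and Yuan \cite[Theorem 1.1]{BWY}. They shift by a deterministic path, piecewise linear when the noise is non-degenerate, which cancels the whole final state and therefore requires $t>d$. That it is enough to match the image under $P$ is already used, through an abstract control, in the proof of \cite[Theorem 3.3]{MT}. For sensitivity formulae for averaged payoffs with delay, obtained by Malliavin calculus, see \cite{Ta}. Our contribution is the explicit shift \eqref{k}, which works for every $t>0$ and gives the optimal rates.

Section \ref{sec-OU} contains the proof for the Ornstein--Uhlenbeck semigroup, and Section \ref{sec-pert} the proof for the perturbed one. Section \ref{sec-Kolmo}, which is not needed for these proofs, applies the shift to the semilinear Kolmogorov equations of \cite{MT} on a short time interval, and shows that this restriction cannot be removed. We do not revisit the application to control.

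\section{Partial smoothing of the Ornstein--Uhlenbeck semigroup}\label{sec-OU}

From now on $E$ stands for either $H$ or $\cald$, we take $0<t\le T$, and $\|\cdot\|_2$ is the norm of $L^2([0,t],\R^n)$. Constants $C$ depend only on $T$, $d$, $P$ and the coefficients of the equation.

By a \emph{path} we mean a function $y:[-d,t]\to\R^n$ which is continuous on $[0,t]$ and has $y[0]\in E$. Write $Ly(s)=a_0y(s)+\int a_1(d\theta)\,y(s+\theta)$ for the drift in \eqref{eq}; if $E=H$ it is defined for almost every $s$. Every path satisfies
\begin{equation}\label{path}
\sup_{0\le s\le t}|y[s]|+\|Ly\|_2\le C\Big(|y[0]|+\sup_{0\le s\le t}|y(s)|\Big),
\end{equation}
where the bound on $Ly$ is Minkowski's integral inequality. For two paths with the same initial state, $|Ly(s)-L\tilde y(s)|\le C\sup_{[0,s]}|y-\tilde y|$. Hence Picard iteration solves \eqref{eq} uniquely for each trajectory of $W$. The solution is a non-anticipating Borel function of that trajectory, so its law does not depend on which Wiener process drives it.

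The following are the non-degeneracy conditions of \cite{MT}.

\begin{assumption}\label{ass}
The matrix $\sigma$ is invertible, and one of the following holds:
\begin{itemize}
\item[\rm(A1)] $\alpha_0$ is invertible;
\item[\rm(A2)] $\alpha_0=0$, and $s^{-1}\mu([-s,0))$ tends to an invertible matrix $f_0$ as $s\searrow0$.
\end{itemize}
We set $\gamma=1/2$ under {\rm(A1)} and $\gamma=3/2$ under {\rm(A2)}.
\end{assumption}

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold and let $\phi$ be as in \eqref{special}. For $0<t\le T$ the function $R_t[\phi]$ is Fr\'echet differentiable on $E$, and
\[
|\nabla R_t[\phi](x)h|\le C\,t^{-\gamma}\,\|\phi\|_\infty|h|,\qquad x,h\in E.
\]
\end{theorem}

\begin{proof}
\emph{The shift.} Let $0<\tau\le d$ and $v\in\R^n$. At time $t$ the ramp $s\mapsto(s-t+\tau)^+v$ is in the state $(\tau v,(\tau+\cdot)^+v)$. The map $P$ sends this state to $M_\tau v$, where, by Fubini's theorem,
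\[
M_\tau=\tau\alpha_0+\int_{[-\tau,0)}(\tau+\theta)\,\mu(d\theta)=\int_0^\tau\big(\alpha_0+\mu([-s,0))\big)\,ds.
\]
As $\tau\searrow0$ we have $M_\tau/\tau\to\alpha_0$ under (A1) and $M_\tau/\tau^2\to f_0/2$ under (A2). So there is $0<\varepsilon\le\min(1,d/T)$ such that $M_\tau$ is invertible and $|M_\tau^{-1}|\le C\tau^{-\gamma-1/2}$ for $\tau\le\varepsilon T$. Take $\tau=\varepsilon t$.

Let $\hat h$ be the path with $\hat h[0]=h$ which is constant on $[0,t]$, and put
\begin{equation}\label{k}
k(s)=\hat h(s)-(s-t+\tau)^+\,M_\tau^{-1}P\hat h[t],\qquad -d\le s\le t.
\end{equation}
Then $k$ is linear in $h$, and
\begin{equation}\label{kprop}
k[0]=h,\qquad Pk[t]=0,\qquad \|k'\|_2+\|Lk\|_2+\sup_{0\le s\le t}|k[s]|\le Ct^{-\gamma}|h|.
\end{equation}
Indeed $\|k'\|_2=\sqrt\tau\,|M_\tau^{-1}P\hat h[t]|\le Ct^{-\gamma}|h|$. The other two terms are bounded by \eqref{path}, since $|k|\le|h|+\sqrt T\|k'\|_2$ on $[0,t]$.

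\smallskip
\emph{The change of measure.} Set
\[
u=\sigma^{-1}(Lk-k'),\qquad q=\|u\|_2^2,\qquad I=\int_0^t\langle u,dW\rangle,\qquad\rho=e^{I-q/2}.
\]
Since $u$ is deterministic, $I$ has law $\mathcal N(0,q)$. Under the probability $\rho\,\PP$ the process $\widetilde W=W-\int_0^\cdot u\,ds$ is a Wiener process on $[0,t]$. This is the Cameron--Martin theorem, and it follows from the Gaussian identity $\E[\rho\exp\int_0^t\langle g,d\widetilde W\rangle]=\exp(\|g\|_2^2/2)$, valid for all deterministic $g\in L^2$.

With $y=y^x$, the path $y+k$ starts from $x+h$ and satisfies $d(y+k)=L(y+k)\,ds+\sigma\,d\widetilde W$. Therefore
\begin{equation}\label{identity}
R_t[\phi](x+h)=\E\big[\bar\phi(Py[t]+Pk[t])\,\rho\big]=\E\big[\phi(y[t])\,\rho\big].
\end{equation}
From $\E\rho=1$, $\E\rho^2=e^q$ and $\E[\rho I]=\E I^2=q$ we get $\E(\rho-1-I)^2=e^q-1-q$. Hence
\begin{equation}\label{remainder}
\big|R_t[\phi](x+h)-R_t[\phi](x)-\E[\phi(y[t])I]\big|\le\|\phi\|_\infty\,(e^q-1-q)^{1/2}.
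\end{equation}
By \eqref{kprop}, $\sqrt q\le Ct^{-\gamma}|h|$, so the right hand side is $O(|h|^2)$ as $h\to0$. The term $\E[\phi(y[t])I]$ is linear in $h$ and has modulus at most $\|\phi\|_\infty\sqrt q$. It is thus the Fr\'echet derivative, and it satisfies the required estimate.
\end{proof}

\begin{remark}\label{sharp}
Both exponents are optimal. Take $n=d=\sigma=1$, $a_0=a_1=0$, $\bar\phi=1_{(0,\infty)}$, the constant state $h=(1,1)$, and $t\le1$. If $Px=x_0$, then $\nabla R_t[\phi](0)h=(2\pi t)^{-1/2}$. If $Px=\int_{-1}^0x_1(\theta)\,d\theta$, then (A2) holds, and $Py^{rh}[t]=r+\int_0^tW_s\,ds$ has law $\mathcal N(r,t^3/3)$. So
\[
\nabla R_t[\phi](0)h=\sqrt{3/(2\pi)}\;t^{-3/2},
\]
and no bound of order $t^{-1}$ can hold under (A2).
\end{remark}

\section{The perturbed Ornstein--Uhlenbeck semigroup}\label{sec-pert}

We now add a nonlinear drift and let $y^x$ denote the solution of
\begin{equation}\label{eq-pert}
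dy(s)=Ly(s)\,ds+b(s,y[s])\,ds+\sigma\,dW_s,\qquad y[0]=x\in E.
\end{equation}

\begin{hypothesis}\label{hyp-b}
We have $b(s,x)=\bar b(s,Qx)$, where $Q:E\to\R^m$ is any map of the same form as $P$ in \eqref{special}, with $m\times n$ coefficients. The function $\bar b:[0,T]\times\R^m\to\R^n$ is continuous. For $s>0$, $\bar b(s,\cdot)$ is differentiable and Lipschitz continuous, with a constant independent of $s$.
\end{hypothesis}

The drifts of \cite{MT} correspond to $Q=P$; recall that G\^ateaux and Fr\'echet differentiability agree for Lipschitz functions on $\R^m$. Equation \eqref{eq-pert} is solved by Picard iteration exactly as \eqref{eq}, and we set $S_t[\phi](x)=\E\,\phi(y^x[t])$.

The shift of the noise is now random, so we use Girsanov's theorem in the following form \cite[Section 3.5]{KS}. Let $u$ be progressively measurable, with $\|u\|_2\le\delta$ for a constant $\delta$. Then
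\[
\rho_s=\exp\Big(\int_0^s\langle u,dW\rangle-\frac12\int_0^s|u|^2dr\Big)=1+\int_0^s\rho_r\langle u,dW\rangle
\]
is a martingale, and $W-\int_0^\cdot u\,ds$ is a Wiener process on $[0,t]$ under $\rho_t\PP$. The martingale property for $2u$ gives $\E\rho_t^2\le e^{\delta^2}$.

\begin{theorem}\label{main-pert}
Let Assumption \ref{ass} and Hypothesis \ref{hyp-b} hold, and let $\phi$ be as in \eqref{special}. For $0<t\le T$ the function $S_t[\phi]$ is Fr\'echet differentiable on $E$, and
\[
|\nabla S_t[\phi](x)h|\le C\,t^{-\gamma}\,\|\phi\|_\infty|h|,\qquad x,h\in E.
\]
\end{theorem}

\begin{proof}
Keep the path $k$ of \eqref{k}, write $y=y^x$, and set
\begin{align*}
u(s)&=\sigma^{-1}\big(Lk(s)-k'(s)+b(s,y[s]+k[s])-b(s,y[s])\big),\\
\ell(s)&=\sigma^{-1}\big(Lk(s)-k'(s)+\nabla b(s,y[s])\,k[s]\big).
\end{align*}
By \eqref{kprop}, both $\|u\|_2$ and $\|\ell\|_2$ are at most $\delta:=Ct^{-\gamma}|h|$. The path $y+k$ solves \eqref{eq-pert} with initial state $x+h$ and noise $W-\int_0^\cdot u\,ds$. As in \eqref{identity}, this gives $S_t[\phi](x+h)=\E[\phi(y[t])\rho_t]$. Now
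\[
\rho_t-1-\int_0^t\langle\ell,dW\rangle=\int_0^t(\rho_s-1)\langle u,dW\rangle+\int_0^t\langle u-\ell,dW\rangle.
\]
By Doob's inequality, the first term on the right has second moment at most $4\delta^2(e^{\delta^2}-1)=O(|h|^4)$. The second has second moment $\E\|u-\ell\|_2^2$. This is $o(|h|^2)$ by dominated convergence: along any sequence $h\to0$, the quotient $|u(s)-\ell(s)|/|h|$ is bounded by a constant and tends to $0$ pointwise, by \eqref{kprop} and Hypothesis \ref{hyp-b}. Thus
\[
S_t[\phi](x+h)=S_t[\phi](x)+\E\Big[\phi(y[t])\int_0^t\langle\ell,dW\rangle\Big]+o(|h|).
\]
The expectation is linear in $h$ and has modulus at most $\delta\|\phi\|_\infty$.
\end{proof}

\section{Mild solutions of Kolmogorov equations}\label{sec-Kolmo}

In this section (A1) holds and $b=0$. Let $e^{tA}x$ be the state at time $t$ of \eqref{eq} without noise, so that $y^x[t]=e^{tA}x+y^0[t]$. Set
\[
G\eta=(\sigma\eta,0),\qquad\Pi_t=Pe^{tA},\qquad K_t=\Pi_tG.
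\]
By Gronwall's lemma, $\Pi_t$ and $K_t$ are bounded uniformly on $[0,T]$. After time reversal, the mild form of the semilinear Kolmogorov equation of \cite{MT} is
\begin{equation}\label{mild}
w(t,x)=R_t[\phi](x)+\int_0^tR_{t-s}\big[\psi(w(s,\cdot),\nabla w(s,\cdot)G)\big](x)\,ds.
\end{equation}
Following \cite{GM,MT}, we solve it by a fixed point argument among functions of $\Pi_tx$. Let $\mathcal X$ be the space of bounded continuous functions $\bar w$ on $[0,T]\times\R^n$ such that $\sqrt t\,\nabla\bar w$ exists and is bounded and continuous for $t>0$. It is complete for each of the equivalent norms $\|\bar w\|_{(\lambda)}=\sup e^{-\lambda t}(|\bar w|+\sqrt t\,|\nabla\bar w|)$, $\lambda\ge0$.

\begin{theorem}\label{kolmo}
There is $T_0>0$, depending only on $a_0$, $a_1$, $d$ and $P$, with the following property. Let $T\le T_0$, let $\bar\phi\in C_b(\R^n)$, and let $\psi:\R\times\R^n\to\R$ be Lipschitz continuous. Then \eqref{mild} has a unique solution of the form $w(t,x)=\bar w(t,\Pi_tx)$ with $\bar w\in\mathcal X$, and
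\[
\|\bar w\|_{(0)}\le C\big(\|\bar\phi\|_\infty+|\psi(0,0)|\big).
\]
If $\bar\phi\in C_b^1(\R^n)$, then $\|\nabla\bar w\|_\infty\le C(\|\bar\phi\|_{C_b^1}+|\psi(0,0)|)$. Here $C$ also depends on the Lipschitz constant of $\psi$.
\end{theorem}

\begin{proof}
We first check that the ramp works for $\Pi_s$ in place of $P$. Let $s+\tau\le T_0\le d$, and let $x$ be a state with $|x_1|\le|x_0|$ everywhere and $x_1=0$ on $[-d,-\tau)$. The noiseless solution starting from $x$ vanishes before time $-\tau$ and is bounded by $C|x_0|$. Its value at time $s$ is therefore within $Cs|x_0|$ of $x_0$, and
\[
|\Pi_sx-\alpha_0x_0|\le C\big(T_0+|\mu|([-T_0,0))\big)|x_0|\le\frac{|x_0|}{2|\alpha_0^{-1}|}
\]
if $T_0$ is small enough. With $x=G\eta$ this gives $|K_s^{-1}|\le C$. With $x=(\tau v,(\tau+\cdot)^+v)$ it gives $|M_\tau^{-1}|\le C/\tau$ for the matrix $M_\tau$ built from $\Pi_s$. So, for $0\le s<t\le T$, the proof of Theorem \ref{main} applies to $R_{t-s}[g\circ\Pi_s]$, with $\tau=t-s$ and $\gamma=1/2$.

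For bounded Borel $g$ we have
\begin{equation}\label{U}
R_{t-s}[g\circ\Pi_s]=(U_{s,t}g)\circ\Pi_t,\qquad U_{s,t}g(z):=\E\,g\big(z+\Pi_sy^0[t-s]\big).
\end{equation}
Since $GK_t^{-1}$ is a bounded right inverse of $\Pi_t$, it follows that
\[
\|U_{s,t}g\|_\infty\le\|g\|_\infty,\qquad\|\nabla U_{s,t}g\|_\infty\le C(t-s)^{-1/2}\|g\|_\infty.
\]
If $g$ is continuous, then $U_{s,t}g(z)$ is continuous in $(t,z)$ for $t\ge s$. So is its gradient for $t>s$, because by \eqref{remainder} it is a locally uniform limit of difference quotients.

By \eqref{U}, equation \eqref{mild} is equivalent to $\bar w=\mathcal C\bar w$, where
\[
\mathcal C\bar w(t)=U_{0,t}\bar\phi+\int_0^tU_{s,t}\big[\psi(\bar w(s),\nabla\bar w(s)K_s)\big]\,ds.
\]
For $\bar w\in\mathcal X$ the integrand is $O(s^{-1/2})$ and its gradient is $O(s^{-1/2}(t-s)^{-1/2})$. The contribution of $s$ near $t$ is thus small, locally uniformly in $t>0$, and dominated convergence on the rest shows that $\mathcal C\bar w\in\mathcal X$. The Lipschitz constant of $\mathcal C$ for $\|\cdot\|_{(\lambda)}$ is at most
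\[
C\sup_{t\le T}\sqrt t\int_0^t\frac{e^{-\lambda(t-s)}}{\sqrt{s(t-s)}}\,ds\le C\lambda^{-1/4},
\]
since $e^{-r}\le r^{-1/4}$. For large $\lambda$ this is below $1/2$. Then $\mathcal C$ has a unique fixed point, of norm at most $2\|\mathcal C0\|_{(\lambda)}$, which gives the first estimate. If $\bar\phi\in C^1_b$, then $\nabla U_{0,t}\bar\phi=U_{0,t}\nabla\bar\phi$, and the same argument works without the weight $\sqrt t$.
\end{proof}

Continuity in time is asserted for $\bar w$ rather than for $w$, because $t\mapsto\Pi_tx$ can jump when $E=\cald$. In \cite[Theorem 4.5]{MT} a differentiable solution is claimed for every $T$. The next example shows that this fails in general.

\begin{remark}
Take $E=\cald$, $n=\sigma=1$, $a_0=a_1=0$, $d=2$, $T=3/2$, and
\[
Px=x_0-x_1(-1)+x_1(-2),\qquad\bar\phi=\tanh,\qquad\psi(v,p)=v^+.
\]
Identity \eqref{U} holds for all $s\le t\le T$, and here $U_{s,t}$ is the convolution with $\mathcal N(0,t\wedge1-s\wedge1)$. For $t\ge1$ we have $\Pi_tx=x_1(t-2)$, so $\Pi_t$ is onto $\R$.

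Since $\psi$ does not depend on the gradient, \eqref{mild} has exactly one bounded solution, the uniform limit of the Picard iterates started from $0$. It has the form $\bar w(t,\Pi_tx)$ with $\bar w=\mathcal C\bar w$. Like the iterates, $\bar w(t,\cdot)$ is continuous and nondecreasing, and tends to $-1$ at $-\infty$. Moreover $F=\bar w(1,\cdot)$ is the sum of $U_{0,1}\tanh$ and of a nonnegative nondecreasing function. Hence $F$ vanishes at some point $z_0$, and $F'(z_0)>0$ if this derivative exists. For $t>1$ the equation reads $\bar w(t)=F+\int_1^t\bar w(s)^+ds$, so
\[
\bar w(t,\cdot)=e^{t-1}F^+-F^-.
\]
Thus $F$ and $\bar w(t,\cdot)$ cannot both be differentiable at $z_0$. Consequently $w(1,\cdot)$ and $w(t,\cdot)$ cannot both be G\^ateaux differentiable on $\cald$.
\end{remark}

\end{document}
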